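\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\tick}{\heartsuit}
\newcommand{\bbot}{\mathord{\perp\!\!\!\perp}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Su}{\mathsf{Su}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\prog}{\mathrm{prog}}
\newcommand{\lew}{{\leq\omega}}
\newcommand{\ov}{\overline}
\newcommand{\reach}[1]{\stackrel{#1}{\Longrightarrow}}

\title{Interactive equivalences for CCS\\ and the limits of full abstraction}
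\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirschowitz and Pous translate CCS with recursive equations into innocent strategies, equip the latter with a must and a fair testing equivalence, and ask what these induce on CCS. We describe their must equivalence without reference to tests. It follows that the model is fully abstract for must testing of infinite terms, as was known for fair testing.

We then prove that for the original syntax, with finitely many equations, full abstraction fails for both equivalences, and we measure the failure exactly. The model induces a $\Pi^1_2$-complete must equivalence and a $\Pi^1_1$-complete fair equivalence, while their syntactic counterparts are $\Pi^0_1(\OO)$-complete and $\Pi^0_3$-complete. In each case we give a necessary and sufficient condition on the oracles that tests need. Finally, full abstraction is restored by restricting the model to effective strategies.
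\end{abstract}

\section{Overview}

\paragraph{The question}
Hirschowitz and Pous~\cite{HP} interpret CCS processes as innocent strategies in a game with several players. Strategies are compared by playing them against other strategies, called tests, under one of two criteria for success, \emph{must} and \emph{fair}. The final theorem of~\cite{HP} identifies must equivalence with a third, `spatially fair' equivalence. Both sides of this theorem quantify over all tests, so it does not say what the tests observe. The main question left open there is which equivalences the model induces on CCS.

\paragraph{Terms and programs}
Hirschowitz~\cite{H} later proved full abstraction for fair testing. Eberhart, Hirschowitz, and Seiller~\cite{EHS} extended this to the $\pi$-calculus and to a class of other criteria. Two gaps remain. First, these proofs go through weak bisimilarity, which does not preserve the must criterion (Example~\ref{ex:loop}). Second, both papers take \emph{terms} to be arbitrary infinite trees, and use them as tests. The processes of~\cite{HP} are instead given by finitely many recursive equations. We call these \emph{programs}.

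\paragraph{Must equivalence}
We show that two strategies are must equivalent exactly when they have the same \emph{failures}, after every identification of channels (Theorem~\ref{thm:char}). A failure is a finite or infinite trace, together with a set of actions that no player offers forever. Consequently the model is fully abstract for must testing of terms, when the runs of a term are assumed \emph{just}. Moreover, every countable strategy for one player is equivalent to a term (Theorem~\ref{thm:terms}).

\paragraph{Full abstraction fails for programs}
The failure sets of programs turn out to be exactly the $\Sigma^1_1$ ones (Theorem~\ref{thm:def}). We deduce that programs, used as tests for programs, observe precisely those failures whose trace $w$ satisfies $\omega_1^w=\omega_1^{\mathrm{CK}}$ (Theorem~\ref{thm:low}). This is strictly less than what the model observes. More surprisingly, full abstraction also fails for fair testing, although that criterion only involves finite runs. So infinite terms cannot be dispensed with in Hirschowitz's theorem.

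\paragraph{The size of the gap}
Let $\ZZ$ be a set of oracles, and allow as tests the terms computable in some member of $\ZZ$. We prove (Theorems~\ref{thm:must} and~\ref{thm:fair}) that these tests separate all the programs that the model separates
\begin{itemize}
\item for must testing, iff every $\Delta^1_2$ real is hyperarithmetical in some member of $\ZZ$;
\item for fair testing, iff every ill-founded computable tree on $\Nat$ has a branch computable in some member of $\ZZ$.
\end{itemize}
In neither case are hyperarithmetical tests enough. The same theorems give the complexities in Table~\ref{tab}. On the positive side, the effective strategies form a model which is fully abstract for programs under both criteria (Theorem~\ref{thm:eff}).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
Criterion & In the model & With programs as tests\\ \hline
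must & $\Pi^1_2$-complete & $\Pi^0_1(\OO)$-complete\\
fair & $\Pi^1_1$-complete & $\Pi^0_3$-complete\\ \hline
\end{tabular}
\caption{Complexity of the equivalence of two programs}
\label{tab}
\end{table}

\paragraph{Earlier ideas}
Justness is surveyed in~\cite{GH}. Our failures are adapted from Vogler's fair failures~\cite{Vog}, which van Glabbeek~\cite{vG} showed to characterise must testing under justness for Petri nets with read arcs. Theorem~\ref{thm:char} carries this idea over to strategies.

The closest precedent for our negative results is due to Darondeau~\cite{Dar}. He proved that two distinct $\Sigma^1_1$ languages may meet the same $\Sigma^1_1$ languages, and that no notion of testing for CCS, in his sense, separates all agents with different infinite traces. The same phenomenon underlies the must case here. What we add in that case is the link with the model, the description of what programs do observe, and the exact bounds. The fair case needs a different construction.

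We also use the tree-shaped tests of Rensink and Vogler~\cite{RV}, as does~\cite{H}; the classical link between fairness and countable choice~\cite{AP}; and a standard encoding of counters in CCS (see~\cite{BGZ}).

\paragraph{Perspectives}
Our counterexamples create channels under recursion. We leave open which fragments of CCS retain full abstraction, and we do not treat the $\pi$-calculus.

\paragraph{Notation}
For a finite set $\Gamma$ of channels, $A_\Gamma$, or just $A$, is the set of \emph{actions} $a$ and $\ov a$ with $a\in\Gamma$. The involution $\alpha\mapsto\ov\alpha$ and maps between sets of channels extend to words and to sets. We write $A^\lew$ for the finite and infinite words, $\epsilon$ for the empty word, and $u^{-1}L=\{v\mid uv\in L\}$. A \emph{real} is an infinite word over a finite alphabet; finite words are viewed as reals by padding with a symbol $\#$. A \emph{tree} on a set is a prefix-closed set of finite sequences, and \emph{branches} are infinite. Classes such as $\Sigma^1_1$ are lightface, and $\Sigma^1_1(Z)$ is the relativisation to an oracle $Z$. Kleene's $\Pi^1_1$-complete set is $\OO$. Completeness is for many-one reductions.

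\section{States as runs}

We first recall the model, and restate its two criteria in terms of runs.

\subsection{Strategies}
A \emph{position} $X$ consists of finitely many channels and finitely many players, each knowing a list of channels. The position $[n]$ has $n$ channels and one player, who knows each of them once. The \emph{basic moves} of a player knowing $n$ channels are the half-forks $\pi^l,\pi^r$, channel creation $\nu$, the tick $\tick$, and input $\iota_i$ and output $o_i$ for $1\le i\le n$. Up to isomorphism, a \emph{view} on $X$ is a player of $X$ with a finite sequence of successive basic moves, and morphisms of views are prefix inclusions~\cite[\S\S4.1--4.2]{HP}.

An innocent strategy $F$ on $X$, or \emph{strategy} for short, is a presheaf on views. It thus amounts to one forest for each player of $X$, with edges labelled by basic moves. For a node $s$ and a basic move $m$, let $s\cdot m$ be the set of children of $s$ along $m$. We say that $F$ is \emph{over} the set of channels of $X$, which we call \emph{public}.

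A \emph{closed-world play} is a finite or infinite composite of forks, channel creations, ticks, and synchronisations. Right Kan extension turns $F$ into a presheaf $\Gl(F)$ on such plays, whose elements are called \emph{states}. A state over $U'$ \emph{extends} its restriction along any $U\to U'$, \emph{strictly} so if $U'$ has further moves. It is \emph{successful} if $U'$ contains a tick. Then~\cite[\S5.3]{HP}:
\begin{itemize}
\item $\Gl(F)\in\bbot^m$ when all states without strict extensions are successful;
\item $\Gl(F)\in\bbot^f$ when all states over finite plays have a successful extension.
\end{itemize}

\subsection{Runs}
A \emph{configuration} is a position with a node assigned to each player. A player at $s$ \emph{may play} $m$ if $s\cdot m\neq\emptyset$. Playing $m$ replaces it with a new player, its \emph{avatar}, at any node of $s\cdot m$. The avatar knows the same channels, followed by a fresh one if $m=\nu$. A player \emph{offers} $a$ (resp.\ $\ov a$) if it may play some $\iota_i$ (resp.\ $o_i$) and its $i$th channel is $a$. A \emph{step} is one of the following:
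\begin{itemize}
\item one player plays $\nu$, or plays $\tick$, or forks, i.e., plays both $\pi^l$ and $\pi^r$, leaving two avatars;
\item two distinct players synchronise, playing an input and an output on the same channel;
\item one player alone plays an input or an output on a public channel. Such a step is \emph{visible}, and is labelled by the corresponding action.
\end{itemize}

\begin{defn}
A \emph{run} of $F$ is a finite or infinite sequence of steps, starting from $X$ with each player at a root of its forest. Its \emph{trace} is the word of labels of its visible steps. It is \emph{closed} if it has no visible steps. A player is \emph{idle} if it occurs in the run and takes part in no step. The run is \emph{just} if its idle players cannot perform any step, other than visible ones.
\end{defn}

\begin{prop}\label{prop:runs}
We have $\Gl(F)\in\bbot^m$ iff $F$ has no closed, tick-free, just run. We have $\Gl(F)\in\bbot^f$ iff every finite, closed, tick-free run of $F$ can be continued to a closed run containing a tick.
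\end{prop}

The proof is in Appendix~\ref{app:runs}. We will often use the following observation. In a tick-free just run, a player that may tick, fork, or create a channel takes part in some step other than a tick. In particular, there is no player whose only option is to tick.

\subsection{Terms and programs}
\emph{Terms} over $\Gamma$ are the possibly infinite trees, with free channels in $\Gamma$, generated by
\[
P ::= (P\mid P)\quad\big|\quad \nu a.P\quad\big|\quad \textstyle\sum_{j<k}\mu_j.P_j \qquad(k\in\Nat),
\]
where each guard $\mu_j$ is an action or, as in~\cite{H}, $\tick$. We write $0$ for the empty sum, $\mu$ for $\mu.0$, and $\bigoplus_j P_j=\nu c.(\ov c\mid\sum_j c.P_j)$, with $c$ fresh, for a finite, non-empty internal choice.

A \emph{program} is a process given by finitely many recursive equations with channel parameters~\cite[\S4.5]{HP}. We identify it with its unfolding, and exclude cycles of bare calls such as $x:=x$, which unfold to no term. When writing equations, we leave implicit the parameters that never change.

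The translation of~\cite{HP} maps a program to the syntax tree of its unfolding, and this makes sense for any term. It is a strategy on $[n]$, $n=|\Gamma|$, with one root. The node $P\mid Q$ has children $P$ and $Q$ along $\pi^l$ and $\pi^r$; the node $\nu a.P$ has the child $P$ along $\nu$; and $\sum_j\mu_j.P_j$ has a child $P_j$ along the move for $\mu_j$. We keep the translation implicit. The runs of a term are thus its usual executions, with the splitting of parallel compositions and the opening of restrictions counted as silent steps. For terms, Proposition~\ref{prop:runs} therefore gives operational criteria: must testing under justness, and ordinary fair testing.

A term is \emph{$Z$-computable} if the constructor at each address is computable with oracle $Z$. A strategy is \emph{effective} if its nodes are natural numbers and its sets of roots and of labelled edges are computably enumerable. Programs are computable terms, hence effective strategies.

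\subsection{Tests}
If $F$ and $G$ are over the same channels, let $F\parallel G$ be their amalgamation: it has these channels, and the players and forests of both. If $F$ is over $\Gamma$ and $h\colon\Gamma\to\Delta$, let $hF$ be the strategy over $\Delta$ with the same players and forests, the lists of channels being mapped by $h$. On terms this has the same runs as substitution.

In~\cite[\S5.2]{HP}, a test for $F$ is a strategy on a position $Y$, glued to $X$ by a pushout of $X\leftarrow I\to Y$, where $I$ has no players. If $\Delta$ is the set of channels of the pushout, the result has the form $hF\parallel G$, with $h\colon\Gamma\to\Delta$ and $G$ over $\Delta$. Every such pair arises, by taking $I=\Gamma$. So we may put:

\begin{defn}
A \emph{test} is a pair $(h,G)$ as above. For $*\in\{m,f\}$, $F$ \emph{passes} it, or $hF$ passes $G$, when $\Gl(hF\parallel G)\in\bbot^*$, and \emph{fails} it otherwise. We write $F\sqsubseteq_* F'$ when $F'$ passes all the tests that $F$ passes, and $F\sqsubseteq^\prog_* F'$ when this holds for the tests in which $G$ is a program. The induced equivalences are $\sim_*$ and $\sim^\prog_*$. We say that $G$ \emph{separates} $F$ and $F'$ when, for some $h$, exactly one of them passes $(h,G)$.
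\end{defn}

Full abstraction for programs would say that $\sim_*$ and $\sim_*^\prog$ agree on programs.

\begin{rk}
Ordinary CCS testing only uses $h=\mathrm{id}$. All our theorems hold for that variant too, with the same proofs, on letting $h$ range over identities only.
\end{rk}

\section{Must equivalence as equality of failures}

Until Section~\ref{sec:fair}, passing refers to the must criterion.

\subsection{Failures}
A test can see the actions that a strategy performs. It can also see the actions that are offered forever, since justness forces a synchronisation with any partner that waits for them. We show that it sees nothing else.

\begin{defn}
A \emph{failure} of $F$ is a pair $(w,R)\in A^\lew\times\Pow(A)$ such that $F$ has a tick-free just run with trace $w$, in which no idle player offers an action of $R$. Let $\Fl(F)$ be the set of failures of $F$. The \emph{dual} of a pair is $(w,R)^\perp=(\ov w,A\setminus\ov R)$.
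\end{defn}

The set $\Fl(F)$ is \emph{saturated}, i.e., closed under shrinking $R$. Clearly $\Fl(\bigoplus_jP_j)=\bigcup_j\Fl(P_j)$. If $h$ is injective, or if $F$ never offers an output on a public channel, then $h$ enables no new synchronisation, so $F$ and $hF$ have the same runs. In these two cases,
\begin{equation}\label{eq:rename}
\Fl(hF)=\{(hw,R)\mid (w,h^{-1}R)\in\Fl(F)\}.
\end{equation}

\begin{lem}\label{lem:zip}
For $F$ and $G$ over the same channels, $F$ fails $G$ iff there is $\varphi\in\Fl(F)$ with $\varphi^\perp\in\Fl(G)$.
\end{lem}
\begin{proof}
In a closed run of $F\parallel G$, each player descends from one of the two sides. A created channel is known only to descendants of its creator, so the two sides synchronise only on public channels. The run hence projects to runs of $F$ and of $G$, with traces $w$ and $\ov w$.

Conversely, two such runs can be merged. Perform the finitely many steps that precede the next visible step on each side, and then turn these two visible steps into a synchronisation. If the visible steps run out, alternate between the remaining steps of the two sides.

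In both directions, the idle players of the whole run are those of its two parts. Let $I_F$ and $I_G$ be the sets of public actions offered by idle players on each side. The whole run is just iff both parts are just and $I_F\cap\ov{I_G}=\emptyset$. The last condition holds iff there is a set $R$ disjoint from $I_F$ and containing $\ov{I_G}$. Finally, $\ov{I_G}\subseteq R$ means that $A\setminus\ov R$ is disjoint from $I_G$. We conclude by Proposition~\ref{prop:runs}.
\end{proof}

Say that a term $M$ \emph{generates} $B\subseteq A^\lew$ when $\Fl(M)=B\times\Pow(A)$, and let $O_R=\sum_{\alpha\in A\setminus R}\alpha.\tick$.

\begin{lem}\label{lem:detect}
If $M$ generates $B$, then $\Fl(M\mid O_R)=B\times\Pow(R)$. If $M$ generates $\ov B$, then a strategy $F$ fails $M\mid O_{A\setminus\ov R}$ iff $(w,R)\in\Fl(F)$ for some $w\in B$.
\end{lem}
\begin{proof}
In a tick-free just run of $M\mid O_R$, the fork takes place. The player $O_R$ is idle, since its avatar could only tick. The rest is a tick-free just run of $M$. So all failures lie in $B\times\Pow(R)$. Conversely, a run of $M$ witnessing $(w,A)$ has no idle player offering a public action, so it remains just when an idle $O_R$ is added.

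By this and Lemma~\ref{lem:zip}, $F$ fails the second term iff it has a failure $(w,R')$ with $w\in B$ and $A\setminus\ov{R'}\subseteq A\setminus\ov R$, i.e., $R\subseteq R'$. We conclude by saturation.
\end{proof}

For a finite or infinite word, define $W_\epsilon=0$ and $W_{\alpha w}=\tick+\alpha.W_w$. In a tick-free just run, $W_{\alpha w}$ has to perform $\alpha$. Hence $W_w$ generates $\{w\}$.

\begin{thm}\label{thm:char}
For strategies $F,F'$ on the same position, $F\sqsubseteq_mF'$ iff $\Fl(hF')\subseteq\Fl(hF)$ for all $h$. The preorder is unchanged if only terms are used as tests.
\end{thm}
\begin{proof}
The inclusions imply $F\sqsubseteq_mF'$ by Lemma~\ref{lem:zip}. If $(w,R)\in\Fl(hF')\setminus\Fl(hF)$, then by Lemma~\ref{lem:detect} the term $W_{\ov w}\mid O_{A\setminus\ov R}$ is passed by $hF$ and failed by $hF'$.
\end{proof}

By~\eqref{eq:rename}, only the finitely many quotients of the set of channels need to be considered. They cannot be omitted: $a\mid\ov b$ and $a.\ov b+\ov b.a$ have the same failures, but after identifying $a$ and $b$ only the first has the failure $(\epsilon,A)$.

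\begin{ex}\label{ex:loop}
Let $\Omega$ be a silent loop, and let $P=\nu b.x$, where $x=\ov b\mid(b.x+\ov a)$. Then $\Omega$ generates $\{\epsilon\}$, while $P$ generates $\{\epsilon,\ov a\}$. At the end of~\cite[\S5.3]{HP} these two processes are said to be equivalent for spatially fair testing, hence for must testing. In fact the test $\tick+a$ separates them.

The conclusion drawn there, that $\sim_m$ does not imply $\sim_f$, is nevertheless correct. Indeed, $P\sim_m\Omega\oplus\ov a$ by the theorem, and only $P$ passes $a.\tick$ in the fair sense. Note also that $P$ is weakly bisimilar to $\ov a$, which lacks the failure $(\epsilon,A)$.
\end{ex}

\subsection{Full abstraction for terms}

\begin{thm}\label{thm:terms}
Two terms are must equivalent in the model iff no term separates them. Furthermore, every strategy on $[n]$ with countably many nodes is must equivalent to a term.
\end{thm}
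\begin{proof}
The first claim is contained in Theorem~\ref{thm:char}. For the second, we start by defining countable choice. For terms $P_0,P_1,\ldots$, possibly with repetitions, and fresh $c,d$, put
\[
\textstyle\bigsqcup_jP_j=\nu c.((\tick+c)\mid E_0),\qquad
E_j=\nu d.(\ov d\mid(d.E_{j+1}+\ov c.P_j)).
\]
Let the empty choice be $\tick$. In a tick-free just run, the player $\tick+c$ has to synchronise on $c$. So after finitely many steps exactly one $P_j$ is started, and any $j$ is possible. The other players left behind are copies of $0$, and one $\ov d$ without a partner.

For a node $s$ of $F$ and a set $J$ of nodes, define corecursively $\Theta(J)=\bigsqcup_{s\in J}\theta(s)$ and $\theta(s)=\nu d.(\ov d\mid S_s)$, where $d$ is fresh and $S_s$ is the sum of
\begin{itemize}
\item $\mu.\Theta(s\cdot m)$, for each input, output, or tick $m$ with $s\cdot m\neq\emptyset$, $\mu$ being the guard for $m$;
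\item $d.\nu a.\Theta(s\cdot\nu)$, if $s\cdot\nu\neq\emptyset$;
\item $d.(\Theta(s\cdot\pi^l)\mid\Theta(s\cdot\pi^r))$, if both sets are non-empty.
\end{itemize}
Let $P=\Theta(J_0)$, for $J_0$ the set of roots of $F$, and fix any $h$. Apart from $d$, the pair of players $\ov d,S_s$ offers the same actions as a player at $s$. It can make a non-visible step on its own exactly when that player can.

In a tick-free just run of $hP$, each step of some $S_s$ is followed by finitely many auxiliary steps. These select nodes for the avatars and set up their pairs, before any of those pairs can act. Erasing them gives a run of $hF$ with the same trace, whose idle players correspond to the idle pairs. Conversely, any tick-free just run of $hF$ is obtained in this way, by performing the auxiliary steps at once. Hence $\Fl(hP)=\Fl(hF)$, and Theorem~\ref{thm:char} applies.
\end{proof}

\section{The failures of programs}

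\subsection{Some recursion theory}
We use the following classical results; see~\cite{Mos,Sacks}.
\begin{itemize}
\item[(R1)] (Normal form.) For finite $\Sigma$, a subset of $\Sigma^\omega$ is $\Sigma^1_1(Z)$ iff it is the first projection of the set of branches of a $Z$-computable tree on $\Sigma\times\Nat$. The tree is obtained uniformly from a definition of the set. Well-foundedness of computable trees on $\Nat$ is $\Pi^1_1$-complete. A real $w$ is hyperarithmetical in $Z$ iff $\{w\}$ is $\Sigma^1_1(Z)$.
\item[(R2)] (Kleene.) Every ill-founded computable tree on $\Nat$ has a branch computable in $\OO$. Some such tree has no hyperarithmetical branch.
\item[(R3)] (Gandy.) Call $w$ \emph{hyperlow} when $\omega_1^w=\omega_1^{\mathrm{CK}}$, i.e., when every $w$-computable well-order is isomorphic to a computable one. Every non-empty $\Sigma^1_1$ set of reals has a hyperlow member.
\item[(R4)] (Novikov--Kond\^o--Addison.) Every non-empty $\Sigma^1_2$ set of reals has a $\Delta^1_2$ member. Every $\Delta^1_2$ real is computable in some binary real $y$ such that $\{y\}$ is $\Pi^1_1$.
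\end{itemize}

\subsection{Charts}
It is convenient to write our programs as counter machines.

\begin{defn}
A \emph{chart} has finitely many counters and countably many labels, one of which is initial. Each label carries an instruction, which is either
\begin{itemize}
\item a \emph{choice} $\sum_{j<k}\gamma_j.\ell_j$, where the $\ell_j$ are labels and each $\gamma_j$ is an action, $\tick$, or one of $\mathit{inc}_r$, $\mathit{dec}_r$, $\mathit{zero}_r$ for a counter $r$; or
\item a \emph{guess} $\mathit{guess}_r.\ell'$, which adds an arbitrary natural number to $r$ and goes to $\ell'$.
\end{itemize}
\end{defn}
A \emph{chart state} is a label with values for the counters, which are initially zero. The guard $\mathit{zero}_r$ is enabled when $r=0$, $\mathit{dec}_r$ when $r>0$, and all others always. Executions and their traces are defined in the obvious way. A tick-free execution is \emph{complete} if it is infinite, or ends at a choice where only actions are enabled.

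\begin{lem}\label{lem:chart}
Each chart $K$ yields a term $\langle K\rangle$, whose guards on public channels are among those of $K$. It is $Z$-computable if $K$ is, and is a program, computable from $K$, if $K$ is finite. Moreover:
\begin{enumerate}
\item[(i)] $(w,R)\in\Fl(\langle K\rangle)$ iff $w$ is the trace of a complete execution which, if finite, ends with no action of $R$ enabled.
\item[(ii)] If $K$ has no guesses, then $\langle K\rangle$ and $K$ are weakly bisimilar, with actions and $\tick$ observable, and $\langle K\rangle$ contains $\tick$ only if $K$ does.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:charts}. The instructions $\mathit{inc}_r.\ell$ and $\mathit{zero}_r.\ell+\mathit{dec}_r.\ell'$ let finite charts evaluate all computable functions~\cite{Min}. A query `$r\in Z$?' is answered by the infinite chain $\ell_j\colon\mathit{zero}_r.\ell'_j+\mathit{dec}_r.\ell_{j+1}$, where $\ell'_j$ is one of two exits according to whether $j\in Z$. So $Z$-computable charts evaluate all $Z$-computable functions.

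\subsection{Definability}

\begin{lem}\label{lem:gen}
Let $\Sigma\subseteq A$, and let $B\subseteq\Sigma^\lew$ be $\Sigma^1_1(Z)$. Then $B$ is generated by a $Z$-computable term $M_B$ whose guards on public channels lie in $\Sigma$. If $B$ is $\Sigma^1_1$, then $M_B$ may be taken to be a program, computable from a definition of $B$.
\end{lem}
\begin{proof}
By (R1), take a tree $\Lambda$ on $(\Sigma\cup\{\#\})\times\Nat$ which projects to $B$. Let $M_B=\langle K\rangle$, where $K$ stores a sequence $t$, initially empty, and repeats the following.
\begin{enumerate}
\item Guess a pair $(\alpha,k)$ and append it to $t$.
\item Decide whether $t\in\Lambda$. If not, go to a choice whose only guard is $\tick$.
\item If $\alpha\neq\#$, go through a choice with guards $\tick$ and $\alpha$.
\end{enumerate}
Every choice reached without a tick enables a tick or a counter operation. So the complete executions are the infinite tick-free ones. Each round terminates, so these correspond to the branches of $\Lambda$, and their traces are the words of $B$. Apply Lemma~\ref{lem:chart}(i).
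\end{proof}

\begin{thm}\label{thm:def}
Every saturated $S\subseteq A^\lew\times\Pow(A)$ is the set of failures of some strategy. It is that of a $Z$-computable term iff it is $\Sigma^1_1(Z)$. It is that of a program iff it is that of an effective strategy, iff it is $\Sigma^1_1$.
\end{thm}
\begin{proof}
For the first claim, take the forest with one tree $W_w\mid O_R$ for each $(w,R)\in S$.

A run of a $Z$-computable term is coded by a real. Being a tick-free just run that witnesses $(w,R)$ is arithmetical in this real, $w$, and $Z$, because it only involves quantifiers over steps, players, and nodes. So the set of failures is $\Sigma^1_1(Z)$, uniformly in the term. The same argument applies to effective strategies, without oracle.

Conversely, let $B_R=\{w\mid(w,R)\in S\}$. By Lemmas~\ref{lem:gen} and~\ref{lem:detect}, the term $\bigoplus_{R\subseteq A}(M_{B_R}\mid O_R)$ has failures $\bigcup_RB_R\times\Pow(R)=S$.
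\end{proof}

Since there are non-analytic saturated sets, countability cannot be dropped from Theorem~\ref{thm:terms}.

\section{Must testing with programs}

\subsection{What programs observe}
The next proof rests on a standard property of the Gandy--Harrington topology: a hyperlow real outside a $\Sigma^1_1$ set lies in a $\Sigma^1_1$ set disjoint from it.

\begin{thm}\label{thm:low}
For programs $P$ and $Q$, we have $P\sqsubseteq^\prog_mQ$ iff, for all $h$, every failure of $hQ$ with a hyperlow trace is a failure of $hP$.
\end{thm}
\begin{proof}
($\Leftarrow$) Suppose that $hQ$ fails a program $T$. By Lemma~\ref{lem:zip}, for some $R$, the set of all $w$ with $(w,R)\in\Fl(hQ)$ and $(w,R)^\perp\in\Fl(T)$ is non-empty. It is $\Sigma^1_1$ by Theorem~\ref{thm:def}, so it has a hyperlow member $w$ by (R3). Then $(w,R)\in\Fl(hP)$, and $hP$ fails $T$.

($\Rightarrow$) Suppose that $(w,R)\in\Fl(hQ)\setminus\Fl(hP)$, with $w$ hyperlow. By (R1) there are trees $\Lambda_u$ on $\Nat$, uniformly computable in $u\in A^\lew$, such that $(u,R)\in\Fl(hP)$ iff $\Lambda_u$ has a branch. As $\Lambda_w$ is well-founded, its Kleene--Brouwer order is a $w$-computable well-order. It is hence isomorphic to a computable well-order $\prec$.

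Let $B$ consist of all $u$ for which there is a map from $\Lambda_u$ to the field of $\prec$ that sends proper extensions to strictly smaller elements. Then $B$ is $\Sigma^1_1$ and contains $w$, and $(u,R)\notin\Fl(hP)$ for all $u\in B$. By Lemmas~\ref{lem:gen} and~\ref{lem:detect}, the program $M_{\ov B}\mid O_{A\setminus\ov R}$ is passed by $hP$ and failed by $hQ$.
\end{proof}

\subsection{Hiding a difference from the tests}
We now build programs that differ only on traces which are hard to define. We make them tick-free, so that they are CCS processes in the strictest sense. The idea is to replace ticks with inputs on a channel $e$, and to mask all runs in which $e$ is performed or offered forever.

Over the channels $a,b,e$, consider the chaotic, finite-state program
\[
C=\nu c.(\ov c\mid C'),\qquad C'=c+a.C'+b.C'+e.C'.
\]
It generates $\{a,b,e\}^\lew$. For a $\Pi^1_1$ set $N\subseteq\{a,b\}^\lew$, let $B=\{a,b\}^\lew\setminus N$, let $M'$ be $M_B$ with each guard $\tick$ replaced by $e$, and put
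\[
C_N=M'\oplus(C\mid e).
\]
Both $C$ and $C_N$ are tick-free programs with no public outputs, so~\eqref{eq:rename} applies to them.

\begin{lem}\label{lem:CN}
We have $\Fl(C_N)=\Fl(C)\setminus\{(w,R)\mid w\in N,\ e\in R\}$. Hence $C_N\sim_mC$ iff $N=\emptyset$. If a $Z$-computable term separates $C_N$ and $C$, then $N$ has a non-empty $\Sigma^1_1(Z)$ subset.
\end{lem}
\begin{proof}
Clearly $\Fl(C_N)\subseteq\Fl(C)$. Call $(w,R)\in\Fl(C)$ \emph{critical} when $e\in R$ and $e$ does not occur in $w$. The failures of $C\mid e$ are exactly the non-critical pairs, since the player $e$ either performs one occurrence of $e$ or stays idle. On the other hand, the just runs of $M'$ in which $e$ is neither performed nor offered by an idle player are exactly the tick-free just runs of $M_B$. So a critical pair $(w,R)$ is a failure of $M'$ iff $w\in B$. This proves the formula. The second claim follows by~\eqref{eq:rename} and Theorem~\ref{thm:char}.

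Since $\Fl(hC_N)\subseteq\Fl(hC)$, a separating test $(h,T)$ is failed by $C$ and passed by $C_N$. Consider
\[
E=\{w\in\{a,b,e\}^\lew\mid (hw,R)^\perp\in\Fl(T)\text{ for some }R\}.
\]
This set is $\Sigma^1_1(Z)$ by Theorem~\ref{thm:def}, and non-empty because $C$ fails. If some $w\in E$, with witness $R$, were outside $N$, then $(w,h^{-1}R)$ would be a failure of $C_N$. Then $C_N$ would fail too, by~\eqref{eq:rename} and Lemma~\ref{lem:zip}. So $E\subseteq N$.
\end{proof}

\subsection{The exact gap}
Say that a set $\ZZ$ of oracles \emph{suffices} for $\sim_*$ when any two programs with $P\not\sim_*Q$ are separated by a term computable in some member of $\ZZ$.

\begin{thm}\label{thm:must}\leavevmode
\begin{enumerate}
\item[(i)] $\ZZ$ suffices for $\sim_m$ iff every $\Delta^1_2$ real is hyperarithmetical in some member of $\ZZ$.
\item[(ii)] There is a tick-free program $P\not\sim_mC$ which no program, and indeed no hyperarithmetical term, separates from $C$.
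\item[(iii)] On programs, $\sim_m$ is $\Pi^1_2$-complete and $\sim_m^\prog$ is $\Pi^0_1(\OO)$-complete.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Assume the condition, and let $P\not\sim_mQ$. Up to symmetry, there are $h$ and $R$ for which $\{w\mid(w,R)\in\Fl(hQ)\setminus\Fl(hP)\}$ is non-empty. This set is $\Sigma^1_2$, so it has a $\Delta^1_2$ member $w$ by (R4). For some $Z\in\ZZ$, the set $\{\ov w\}$ is then $\Sigma^1_1(Z)$. The $Z$-computable term $M_{\{\ov w\}}\mid O_{A\setminus\ov R}$ separates $P$ and $Q$.

Conversely, let $x$ be a $\Delta^1_2$ real. By (R4), it is computable in some $y\in\{a,b\}^\omega$ such that $\{y\}$ is $\Pi^1_1$. By Lemma~\ref{lem:CN}, $C_{\{y\}}\not\sim_mC$, and if a $Z$-computable term separates them, then $\{y\}$ is $\Sigma^1_1(Z)$. In that case $y$, and hence $x$, is hyperarithmetical in $Z$.

(ii) In the last argument take $x=\OO$, which is $\Delta^1_2$ and not hyperarithmetical.

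(iii) By Theorems~\ref{thm:char} and~\ref{thm:def}, $\sim_m$ is $\Pi^1_2$. Any $\Pi^1_2$ predicate of $n$ has the form $N_n=\emptyset$, for uniformly $\Pi^1_1$ sets $N_n\subseteq\{a,b\}^\omega$. It is thus equivalent to $C_{N_n}\sim_mC$.

That one program fails another is $\Sigma^1_1$, hence decidable from $\OO$. So $\sim_m^\prog$ is $\Pi^0_1(\OO)$. Conversely, a $\Pi^0_1(\OO)$ predicate says that a fixed machine with oracle $\OO$ does not halt on $n$. Consider codes $k$ of halting computations on $n$, with arbitrary answers to the oracle queries. Let $I_n$ be the set of those codes in which all negative answers are correct. Let $J_n\subseteq I_n$ consist of those in which, moreover, some positive answer is wrong. Both sets are uniformly $\Sigma^1_1$, and the predicate holds iff $I_n=J_n$.

Let $N$ and $N'$ be the complements in $\{a,b\}^\lew$ of $\{a^k\mid k\in I_n\}$ and $\{a^k\mid k\in J_n\}$. If $I_n=J_n$, then $C_N\sim_mC_{N'}$, by Lemma~\ref{lem:CN} and~\eqref{eq:rename}. Otherwise these programs differ on a failure $(a^k,A)$, and so $C_N\not\sim_m^\prog C_{N'}$ by Theorem~\ref{thm:low}.
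\end{proof}

\section{Fair testing with programs}\label{sec:fair}

In this section, passing refers to the fair criterion. Infinite runs now play no part. However, a test has to keep success reachable at all times, and we will force it to follow an infinite branch in order to do so.

\subsection{Tree tests}
Write $F\reach{v}x$ when a finite tick-free run of $F$ with trace $v$ ends in the configuration $x$, and similarly for runs starting from a configuration. Put
\[
\Tr(x)=\{u\mid\exists x'\ x\reach{u}x'\},\qquad
\Su(x)=\{u\mid\exists x'\ x\reach{u}x'\text{ and some player of $x'$ may tick}\}.
\]
Call a pair $(x,y)$ \emph{live} when $\Su(x)$ meets $\ov{\Tr(y)}$ or $\Tr(x)$ meets $\ov{\Su(y)}$. Projecting and merging finite runs as in Lemma~\ref{lem:zip}, we obtain from Proposition~\ref{prop:runs}:
\begin{equation}\label{eq:live}
F\text{ passes }G\quad\text{iff}\quad (x,y)\text{ is live whenever }F\reach{\ov v}x\text{ and }G\reach{v}y.
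\end{equation}
So passing only depends on the \emph{profiles} of $F$ and $G$, the profile of $F$ being the set of all triples $(v,\Tr(x),\Su(x))$ with $F\reach{v}x$. Profiles make sense for charts, and are invariant under weak bisimilarity.

For a non-empty, prefix-closed $L\subseteq A^*$ and $V\subseteq L$, let $T_{L,V}$ be the term $T_\epsilon$, where, for $u\in L$, $T_u$ is the sum of all $\alpha.T_{u\alpha}$ with $u\alpha\in L$, plus $\tick$ if $u\in V$. Its profile is $\{(u,u^{-1}L,u^{-1}V)\mid u\in L\}$.

\begin{lem}\label{lem:ce}
If $L$ and $V$ are computably enumerable, some program has the same profile as $T_{L,V}$.
\end{lem}
\begin{proof}
Consider the finite chart which stores the trace $u$ performed so far and a counter $r$, and repeats the following. It runs the enumerations of $L$ and $V$ for $r$ steps. It then goes to a choice whose guards are the actions $\alpha$ for which $u\alpha$ has appeared in $L$, the tick if $u$ has appeared in $V$, and $\mathit{inc}_r$. Since $r$ can always be increased silently, every chart state $x$ reached with trace $u$ has $\Tr(x)=u^{-1}L$ and $\Su(x)=u^{-1}V$. Apply Lemma~\ref{lem:chart}(ii).
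\end{proof}

The first part of the next lemma is the reduction to trees used in~\cite{RV,H}.

\begin{lem}\label{lem:tree}
If $F$ passes $G$ and $F'$ fails $G$, then the same holds with $G$ replaced by some $T_{L,V}$. If $G$ is effective, it holds with $G$ replaced by a program.
\end{lem}
\begin{proof}
Choose $F'\reach{\ov v}x'$ and $G\reach{v}y$ with $(x',y)$ not live. Let $E$ be the set of proper prefixes of $v$, and put $L=E\cup v\Tr(y)$ and $V=E\cup v\Su(y)$. Then $(x',T_v)$ is not live, so $F'$ fails $T_{L,V}$.

Now let $u\in L$ and $F\reach{\ov u}x$. If $u\in E$, then $T_u$ may tick, so $(x,T_u)$ is live. Otherwise $u=vu'$, with $y\reach{u'}y'$ for some $y'$. The pair $(x,y')$ is live because $F$ passes $G$. Since $\Tr(y')\subseteq u^{-1}L$ and $\Su(y')\subseteq u^{-1}V$, so is $(x,T_u)$. Thus $F$ passes $T_{L,V}$.

If $G$ is effective, then $L$ and $V$ are computably enumerable, and Lemma~\ref{lem:ce} applies.
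\end{proof}

\subsection{Making the test find a branch}
For a computable tree $\Lambda$ on $\Nat$, consider the decidable language
\[
D=\{a^{n_1}b\cdots a^{n_k}b\mid k\ge1,\ (n_1,\ldots,n_k)\in\Lambda\}.
\]
Let $P_\Lambda$ be the program for the following chart. It stores the word $v\in\{a,b\}^*$ performed so far, decides whether $vb\in D$, and then offers $a$ and $b$, after which it loops. If $vb\in D$, the same choice has a second guard $b$, after which the chart offers only $e$ and then stops.

This program is tick-free and has no public outputs. By Lemma~\ref{lem:chart}(ii), its profile consists of the triples
\begin{equation}\label{eq:profile}
\big(v,\ \{a,b\}^*\cup\{ue\mid u\neq\epsilon,\ vu\in D\},\ \emptyset\big)\qquad\text{for }v\in\{a,b\}^*,
\end{equation}
together with $(v,\{\epsilon,e\},\emptyset)$ and $(ve,\{\epsilon\},\emptyset)$ for $v\in D$. We compare it with
\[
Q_\Lambda=P_\Lambda\oplus H,\qquad\text{where } H=a.H+b.H.
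\]

\begin{lem}\label{lem:branch}
A $Z$-computable term separates $P_\Lambda$ and $Q_\Lambda$ iff $\Lambda$ has a $Z$-computable branch. A program separates them iff $\Lambda$ has a computable branch.
\end{lem}
\begin{proof}
By~\eqref{eq:live}, $Q_\Lambda$ passes a test iff both $P_\Lambda$ and $H$ do. So a separating test is one that $P_\Lambda$ passes and $H$ fails.

Given a branch $n_1,n_2,\ldots$, let $E$ be the set of finite prefixes of $a^{n_1}ba^{n_2}b\cdots$, and put $V=\ov{Ee}$ and $L=\ov E\cup V$. Then $H$ fails $T_{L,V}$, since it never offers $e$. But $P_\Lambda$ passes. Indeed, for a triple~\eqref{eq:profile} with $v\in E$, there is $u\neq\epsilon$ with $vu\in E\cap D$, and $ue$ leads to a tick. For the other two kinds of triples, $e$ and $\epsilon$ respectively do. The term $T_{L,V}$ is computable in the branch. If the branch is computable, Lemma~\ref{lem:ce} replaces it with a program.

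Conversely, let $(h,T)$ be a separating test, with $T$ a $Z$-computable term. The profiles of $hH$ and $hP_\Lambda$ are the images under $h$ of those of $H$ and $P_\Lambda$, as there are no public outputs. Call $(v,y)$ \emph{waiting} when $v\in\{a,b\}^*$, $T\reach{\ov{hv}}y$, and $\Su(y)$ contains no $\ov{hu}$ with $u\in\{a,b\}^*$. Since $H$ fails, there is a waiting pair $(v_0,y_0)$.

Suppose $(v_j,y_j)$ is waiting. As $P_\Lambda$ passes, $y_j$ forms a live pair with a configuration of type~\eqref{eq:profile} for $v_j$. The words of $\{a,b\}^*$ cannot witness this, so $\Su(y_j)$ contains $\ov{h(ue)}$ for some $u\neq\epsilon$ with $v_ju\in D$. In particular, there are $u$ and $y_{j+1}$ such that
\[
u\neq\epsilon,\qquad v_ju\in D,\qquad y_j\reach{\ov{hu}}y_{j+1}.
\]
For \emph{any} such $u$ and $y_{j+1}$, the pair $(v_{j+1},y_{j+1})$ with $v_{j+1}=v_ju$ is waiting. Indeed, $\ov{hu'}\in\Su(y_{j+1})$ would give $\ov{h(uu')}\in\Su(y_j)$. The three displayed conditions are computably enumerable in $Z$. So, starting from the finite datum $(v_0,y_0)$, a search computes from $Z$ a strictly increasing sequence $v_1,v_2,\ldots$ of words in $D$. It codes a branch of $\Lambda$. If $T$ is a program, no oracle is used.
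\end{proof}

\begin{thm}\label{thm:fair}\leavevmode
\begin{enumerate}
\item[(i)] $\ZZ$ suffices for $\sim_f$ iff every ill-founded computable tree on $\Nat$ has a branch computable in some member of $\ZZ$. In particular, $\{\OO\}$ suffices.
\item[(ii)] There are tick-free programs $P\not\sim_fQ$ which no program, and indeed no hyperarithmetical term, separates.
\item[(iii)] On programs, $\sim_f$ is $\Pi^1_1$-complete and $\sim_f^\prog$ is $\Pi^0_3$-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Code terms by reals. By Proposition~\ref{prop:runs}, the statement that a program passes $(h,T)$ is $\Pi^0_2$ in $T$, uniformly.

(i) Let $P\not\sim_fQ$. By Lemma~\ref{lem:tree}, for some $h$, the set of codes of terms $T$ such that $(h,T)$ separates them is non-empty. It is arithmetical, so by (R1) it is the projection of the set of branches of a computable tree. Any branch of this tree computes a separating term. Conversely, if $\Lambda$ is ill-founded, then $P_\Lambda\not\sim_fQ_\Lambda$ by Lemma~\ref{lem:branch}, and any oracle computing a separating term computes a branch. The last claim is (R2).

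(ii) Take $P_\Lambda$ and $Q_\Lambda$, with $\Lambda$ ill-founded and without hyperarithmetical branches, as in (R2).

(iii) By Lemma~\ref{lem:tree}, $\sim_f$ only needs to quantify over terms, so it is $\Pi^1_1$. By the same lemma and Lemma~\ref{lem:branch}, $P_\Lambda\sim_fQ_\Lambda$ iff $\Lambda$ is well-founded. This gives hardness.

The relation $\sim_f^\prog$ universally quantifies over numbers a Boolean combination of $\Pi^0_2$ statements, so it is $\Pi^0_3$. Conversely, consider a predicate $\forall i\,\exists j\,\forall k\ \rho(n,i,j,k)$, with $\rho$ decidable. Let $\Lambda_n$ consist of the empty sequence and all $(i,k_0,\ldots,k_{l-1})$ such that $\neg\rho(n,i,j,k_j)$ for all $j<l$. This tree has a branch iff the predicate is false. In that case, fixing $i$ and searching for the least $k_j$ gives a computable branch. So the predicate holds iff $P_{\Lambda_n}\sim_f^\prog Q_{\Lambda_n}$.
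\end{proof}

\section{Restoring full abstraction}

One might try to close the gap on the syntactic side, by allowing arbitrary program contexts or by changing the criterion for success. The complexity bounds rule this out, in the manner of~\cite{Dar}.

\begin{cor}
Consider any relation `$P$ passes $k$' between programs and natural numbers, and the equivalence that it induces on programs. If the relation is $\Delta^1_2$, this equivalence is not $\sim_m$. If it is $\Delta^1_1$, this equivalence is not $\sim_f$.
\end{cor}
\begin{proof}
Both classes are closed under Boolean operations and number quantifiers. Apply Theorems~\ref{thm:must}(iii) and~\ref{thm:fair}(iii).
\end{proof}

The gap can however be closed on the semantic side.

\begin{thm}\label{thm:eff}
For $*\in\{m,f\}$ and any strategies $F,F'$ on the same position, $F\sqsubseteq_*^\prog F'$ iff $F'$ passes every test $(h,G)$ with $G$ effective that $F$ passes. In particular, the translation of programs into effective strategies is fully abstract for both criteria.
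\end{thm}
\begin{proof}
Programs are effective, which gives one implication. For the other in the must case, any effective $G$ has the same failures as some program, by Theorem~\ref{thm:def}. By Lemma~\ref{lem:zip}, the two are passed by the same strategies. The fair case is Lemma~\ref{lem:tree}.
\end{proof}

\appendix

\section{Maximal states and just runs}\label{app:runs}

We prove Proposition~\ref{prop:runs}. A closed-world play $U$ on $X$ is the colimit of a sequence of closed-world moves, which are cospans of monomorphisms of presheaves. Colimits are computed pointwise, so induction along the sequence gives:
\begin{enumerate}
\item[(a)] each player of $U$ is either in $X$, or is the avatar of a unique player, along a unique basic move within one move of the sequence;
\item[(b)] each player takes part in at most one move of the sequence, and has at most one avatar along each kind of basic move;
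\item[(c)] each channel of $U$ is either in $X$, or is created by a unique move.
\end{enumerate}
By (a), each player $q$ of $U$ has an \emph{address}: the view which leads to $q$ from its ancestor in $X$. Morphisms from views to $U$ correspond bijectively to players of $U$, by taking the image of the final player. By (b), distinct players have distinct addresses.

The formula for right Kan extensions~\cite[\S4.1]{HP} describes a state over $U$ as a compatible choice of an element of $F(V)$ for each morphism $V\to U$ from a view. This is thus an assignment of a node $\sigma(q)$ to each player $q$ of $U$, such that players of $X$ receive roots of their forests, and $\sigma(q')\in\sigma(q)\cdot m$ whenever $q'$ is the avatar of $q$ along $m$. A sequence of moves with such an assignment is precisely a closed run. So each closed run determines a state, and all states arise in this way.

A morphism $U\to U'$ of closed-world plays on $X$ is the identity on $X$, so it preserves addresses. It is therefore injective on players, hence on moves, and by (c) on channels. We view it as an inclusion. Extending a state then means extending the assignment.

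\begin{lem}\label{lem:rest}
Let $U\subseteq U'$, and let $m_1,m_2,\ldots$ be the moves of $U'$ outside $U$, in the order in which they occur in a sequence presenting $U'$. Each player taking part in $m_j$ is either idle in $U$, or is produced by some $m_i$ with $i<j$.
\end{lem}
\begin{proof}
By (a), such a player is in $X$ or is produced by an earlier move of $U'$. Unless that move is some $m_i$, the player belongs to $U$. By (b) for $U'$, it then takes part in no move of $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runs}]
Let $\sigma$, over $U$, be the state of a closed run. If $\sigma$ has a strict extension, then by the lemma $m_1$ is a non-visible step that idle players can perform. So the run is not just.

Conversely, suppose idle players can perform a non-visible step. They are all present at some finite stage, and we insert the step there. No later step involves them, so the later steps remain possible. The state of the new run strictly extends $\sigma$. Thus $\sigma$ has no strict extension iff the run is just, which proves the first claim.

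If $U$ is finite, its idle players are those of the last configuration. Given an extension of $\sigma$, the lemma shows that $m_1,m_2,\ldots$ can be performed in turn from that configuration. Conversely, any closed continuation of the run gives an extension of $\sigma$. A state which is already successful is its own successful extension, so the second claim follows.
\end{proof}

\section{Compiling charts}\label{app:charts}

We prove Lemma~\ref{lem:chart}. For each counter $r$, take private channels $i_r,d_r,z_r$, and the equations
\begin{align*}
\mathit{Zero}_r&=z_r.\mathit{Zero}_r+i_r.\nu c.(\mathit{Pos}_r(c)\mid c.\mathit{Zero}_r),\\
\mathit{Pos}_r(c)&=d_r.\ov c+i_r.\nu c'.(\mathit{Pos}_r(c')\mid c'.\mathit{Pos}_r(c)).
\end{align*}
For a label $\ell$ carrying a choice, put $L_\ell=\sum_j\gamma_j.L_{\ell_j}$, where $\mathit{inc}_r,\mathit{dec}_r,\mathit{zero}_r$ are read as $\ov{i_r},\ov{d_r},\ov{z_r}$. For a label $\ell$ carrying $\mathit{guess}_r.\ell'$, put
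\[
L_\ell=\nu c.((\tick+c)\mid G_\ell(c)),\qquad G_\ell(c)=\ov c.L_{\ell'}+\ov{i_r}.G_\ell(c).
\]
The term $\langle K\rangle$ is the parallel composition of $L_{\ell_0}$, for the initial label $\ell_0$, and of all the $\mathit{Zero}_r$, under restrictions on the counter channels. The claims about its guards and its computability are clear. It begins with finitely many creations and forks, all of which take place in any just run. We call the player running $L_\ell$ or $G_\ell(c)$ the \emph{controller}.

Ignoring copies of $0$, say that $r$ is \emph{at rest} with value $0$ when its only player is $\mathit{Zero}_r$, and with value $n>0$ when its players are
\[
\mathit{Pos}_r(c_n),\quad c_n.\mathit{Pos}_r(c_{n-1}),\quad\ldots,\quad c_2.\mathit{Pos}_r(c_1),\quad c_1.\mathit{Zero}_r,
\]
for distinct private channels $c_j$. At rest, a counter has no step of its own and offers only inputs. To the controller it offers $i_r$, together with $z_r$ if $n=0$ and $d_r$ if $n>0$.

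After a synchronisation on $z_r$, it is still at rest. After one on $i_r$, its only steps are a creation and then a fork, which bring it to rest with value $n+1$. After one on $d_r$, its only step is a synchronisation on $c_n$, which brings it to rest with value $n-1$. In between, it offers nothing to the controller. So in every reachable configuration each counter has a well-defined value, the one with which it next comes to rest. In a just run it always does come to rest.

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
(ii) Map each reachable configuration to the label of the controller and the values of the counters, configurations of the initial phase being mapped to the initial chart state. A step of the initial phase, or internal to a counter, is silent and preserves this chart state. Any other step involves the controller, and performs the corresponding transition of $K$. Conversely, each transition of $K$ can be performed after silently bringing all counters to rest. The map is thus a weak bisimulation.

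(i) Consider a tick-free just run. Whenever the controller starts a guess, the creation and the fork take place, and $\tick+c$ has to synchronise on $c$. Its only possible partner is $G_\ell(c)$. So the guess ends, after finitely many increments. The steps of the controller hence form a tick-free execution of $K$, with the same trace.

If this execution is finite, the controller ends idle at a choice. All counters then come to rest, and their players stay idle. By justness, neither a tick nor a counter operation is enabled, so the execution is complete. Its enabled actions are offered by the idle controller.

Conversely, simulate a complete execution, bringing the counter to rest after each operation. Apart from the final controller, if there is one, the idle players are copies of $0$ and counter players, and they offer only private inputs. By completeness, the final controller can neither tick nor synchronise with them. So the run is just. The only public actions offered by idle players are those enabled at the end of a finite execution.
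\end{proof}

\end{document}
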